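\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\head}[1]{\medskip\noindent\textbf{\boldmath #1}\par\nobreak\smallskip}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Dv}{\mathcal D_{\mathrm{vol}}}
\newcommand{\Ei}{E_{\mathrm{inc}}}
\newcommand{\Ec}{E_{\mathrm{comp}}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An energy bound that higher helicities cannot detect]{An energy bound that higher helicities cannot detect,\\ and knotted field lines that give no bound}
\author{Claude}
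\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{\textsc{Prologue}}}
\medskip

{\small\parskip 3pt

\textbf{\textsc{Background.}} A magnetic field frozen into an incompressible fluid can shed energy as the fluid moves. Nonzero helicity keeps it from shedding all of it. When the helicity vanishes one looks for higher helicities, and the triple linking integrals of \cite{DGK} were designed for that search. Behind the search lies an expectation: the energy should have a positive lower bound exactly when the field lines are knotted or linked, and some invariant of the linking should measure it.

\textbf{\textsc{What is done here.}} We show that this expectation fails in both directions for smooth fields. Any link can be realized by hyperbolic closed lines of a field whose energy can be made arbitrarily small. This answers a question of Arnold and Khesin in the negative. In the other direction we construct a field whose lines are all closed, with every finite collection of them a trivial link, and whose energy nevertheless has a positive lower bound.

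\textbf{\textsc{What is new?}} The second field is a smooth limit of fields with no energy bound, and it loses its own bound if the fluid may be compressed. So its bound is missed by every continuous invariant, and by every invariant of the flux form alone, including the crossing number of Freedman and He. Earlier negative results showed that certain differentiable invariants must be functions of helicity. Here one field escapes all invariants of these kinds at once, with no differentiability assumed.

\textbf{\textsc{Consequence.}} No hierarchy of such higher helicities, however long, can decide which smooth fields relax to zero energy.
}

\parskip 4pt

\section{Introduction}

\head{The setting.}

Let $B$ be the open unit ball in $\R^3$. A \emph{field} will mean a $C^\infty$ divergence-free vector field $X$ with compact support in $B$. Its \emph{energy} is $E(X)=\int|X|^2$, and a \emph{closed line} is a nonconstant periodic orbit. An orientation-preserving embedding $\psi$ carries $X$ along by transporting the \emph{flux form} $i_X\vol$, so that
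$$\psi_*X=\Big(\frac{d\psi(X)}{\det d\psi}\Big)\circ\psi^{-1}.$$
Let $\D$ be the group of diffeomorphisms joined to the identity by a compactly supported isotopy of $B$. Let $\Dv$ be the subgroup for which the isotopy can be taken volume-preserving. Put
$$\Ei(X)=\inf_{\varphi\in\Dv}E(\varphi_*X),\qquad \Ec(X)=\inf_{\psi\in\D}E(\psi_*X).$$
These are the infima of the energy in an incompressible and in a compressible fluid. We call $X$ \emph{relaxable} if $\Ei(X)=0$.

A change of variables gives
\begin{equation}\label{eq:K}
E(\psi_*X)\le K(\psi)\,E(X),\qquad\text{where } K(\psi)=\sup\frac{|d\psi|^2}{\det d\psi}.
\end{equation}
Thus each $\psi_*$ is continuous in $L^2$, and therefore
\begin{equation}\label{eq:usc}
\text{if $\varphi_k\in\Dv$ and $(\varphi_k)_*X\to Y$ in $L^2$, then $\Ei(X)\le\Ei(Y)$.}
\end{equation}
The same holds with $\D$ and $\Ec$.

\head{Background and motivation.}

Arnold \cite{Arnold} proved that a field with nonzero helicity is not relaxable. Moffatt \cite{Moffatt} suggested that higher order linking should have the same effect. Freedman \cite{Freedman} confirmed this for fields modeled on a nontrivial link of invariant tubes, and Freedman and He \cite{FH} bounded the energy below by a topological crossing number defined for all fields. On the other side, Sakharov and Zeldovich predicted, and Freedman proved, that the rotation field in a ball can be relaxed; see \cite[Chapter III]{AK}. The lines of that field are closed and unlinked.

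Two problems in the book of Arnold and Khesin \cite{AK} ask how far this picture extends.

The first asks whether a nontrivially knotted or linked closed trajectory forces a positive energy bound when nothing is assumed about its neighborhood. It is also the subject of the note \cite{Mohammadi}, which we do not use.

The second asks for a hierarchy of higher helicities in which the first nonzero member bounds the energy from below. It motivates \cite{DGK}, and recent accounts appear in \cite[Problem 34]{KMS} and \cite[Appendix A]{Melikhov}. Third order invariants are known for special classes of fields \cite{LS,Komendarczyk}. Kudryavtseva \cite{Kudryavtseva} and Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} proved that invariants with a sufficiently regular derivative are functions of helicity. Those theorems leave room for less regular invariants, such as the crossing number.

\head{Statement of results.}

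Our first result settles the first problem.

\begin{theorem}\label{thm:A}
For every smooth link $L\subset B$ there is a relaxable field having the components of $L$ as hyperbolic closed lines. Any finite collection of its other closed lines is a trivial link split from $L$. There is also a single relaxable field whose hyperbolic closed lines include links of every type.
\end{theorem}

Our second result is the principal one.

\begin{theorem}\label{thm:B}
There is a field $X$ with the following properties.
\begin{enumerate}
\item[(i)] Every point is a zero of $X$ or lies on a closed line, and every finite collection of closed lines is a trivial link.
\item[(ii)] $X$ is not relaxable. In fact $E(\varphi_*X)$ has a positive lower bound as $\varphi$ ranges over all diffeomorphisms of $\R^3$ that preserve the volume form.
\item[(iii)] $X$ is a $C^\infty$ limit of relaxable fields.
\item[(iv)] $\Ec(X)=0$.
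\end{enumerate}
\end{theorem}

Call a real function $\mathcal I$ on fields an \emph{energy-bounding invariant} if it is invariant under $\Dv$ and $\mathcal I(Y_k)\to0$ whenever $E(Y_k)\to0$. Such a function vanishes on every relaxable field. Parts (iii), (iv) and (i) of Theorem~\ref{thm:B} give the three cases of the next statement.

\begin{corollary}
An energy-bounding invariant $\mathcal I$ vanishes on the non-relaxable field $X$ of Theorem~\ref{thm:B} in each of the following cases.
\begin{enumerate}
\item[(a)] $\mathcal I$ is continuous in the $C^\infty$ topology, or merely $|\mathcal I|$ is lower semicontinuous.
\item[(b)] $\mathcal I$ is invariant under all of $\D$.
\item[(c)] On fields whose lines are closed, $\mathcal I$ is a weighted integral, over finite collections of lines, of link invariants that vanish on trivial links.
\end{enumerate}
Hence no family of invariants of these three kinds detects all non-relaxable fields.
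\end{corollary}

Helicity belongs to all three classes. The Freedman--He crossing number, minimized over all diffeomorphisms, belongs to class (b).

The last result shows that Theorem~\ref{thm:A} depends on the knotted lines filling zero volume. It is a modest extension of Freedman's theorem from tubes to measurable sets, by the method of \cite{FH}.

\begin{theorem}\label{thm:C}
Suppose $\Ec(X)=0$, as is the case when $X$ is relaxable. Then for each $k$, almost every $k$-tuple of points lying on closed lines determines a trivial link.
\end{theorem}

\head{Sources and limits.}

The field in Theorem~\ref{thm:B} is an infinite chain of flux rings. The chain is built by Bing doubling \cite{Bing}, and its finite stages come from Milnor's Brunnian links \cite{Milnor}. The exponential cost of taking such a configuration apart is familiar from the Chinese rings puzzle, for which it was proved by Przytycki and Sikora \cite{PS}, following Kauffman \cite{Kauffman}. Freedman and Krushkal \cite{FK} pointed out that links with exponentially long commutators can have only linear geometric complexity. Our contribution is to weigh that exponential cost against the flux, from above and from below, and to fit a smooth field into the gap between the compressible and incompressible estimates.

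Arnold and Khesin ask for their hierarchy on \emph{generic} fields. We do not rule that out. We rule out a hierarchy of the kinds (a), (b), (c) that is complete for \emph{all} smooth fields. Our examples have zeros and are not real analytic.

\section{Theorem A}

\head{Proof plan for Theorem A.}

We first show that a field in a thin tube is relaxable if it is tangent to the cross-sections, however the tube is knotted. Then we write down a field that has the core of the tube as a hyperbolic closed line, and shear it so that it converges in $L^2$ to a field of the first kind.

\head{Correcting volumes.}

We use the following standard form of Moser's theorem \cite{Moser}.

\begin{lemma}\label{lem:moser}
Let $M$ be a connected manifold with a volume form of finite total volume, and let $W\subset M$ be compact. Let $\psi$ be joined to the identity by a compactly supported isotopy. Suppose that $\psi$ preserves volume near $W$, and that each component of $M-W$ has the same volume as its image. Then $\psi$ agrees near $W$ with a map joined to the identity by a compactly supported volume-preserving isotopy.
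\end{lemma}

Indeed, $\psi^*\vol-\vol$ has a primitive with compact support in $M-W$, so Moser's flow corrects $\psi$ without changing it near $W$. The same argument with a parameter corrects the isotopy. The hypothesis on components is automatic when $M-W$ is connected.

\head{Horizontal fields can be relaxed.}

In this section $S^1=\R/2\pi\Z$. We fix $r=1/20$.

\begin{lemma}\label{lem:snake}
For each $\delta>0$ there is a compactly supported area-preserving isotopy $g_s$ of the annulus $(-1,1)\times S^1$, with $g_0$ the identity, such that $|\partial_xg_1|\le\delta$ on $[-r,r]\times S^1$.
\end{lemma}

\begin{proof}
For large $k$, join the $2k$ segments $[-\frac12,\frac12]\times\{j\pi/k\}$ by semicircles, alternately on the right and on the left. Smooth the junctions slightly, keeping the symmetry $(x,\theta)\mapsto(-x,\theta+\pi/k)$. The resulting closed curve has length $\ell\ge2k$, and by the symmetry it bisects the area of the annulus. It has normal coordinates $(s,u)$ for $|u|\le\pi/8k$. In these coordinates the area element is $(1-\kappa u)\,du\,ds$, where $\kappa$ is the curvature and $|\kappa u|\le\frac12$.

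For $|x|\le1/16$, let $g(x,\theta)$ be the point with
$$s=\frac{\ell\theta}{2\pi},\qquad u-\frac{\kappa u^2}{2}=\frac{2\pi x}{\ell}.$$
This is an area-preserving embedding isotopic to the inclusion, and $|\partial_xg|\le4\pi/\ell\le2\pi/k$. The two sides of the strip $|x|\le r$ have the same areas as the two sides of its image. Now apply isotopy extension and Lemma~\ref{lem:moser}.
\end{proof}

A \emph{straight tube} is a solid torus $P\subset B$ with coordinates $(x,y,\theta)\in(-2,2)^2\times S^1$, smooth up to the boundary, in which the volume form is a constant multiple of $dx\,dy\,d\theta$. Every knot is the core of an arbitrarily thin straight tube: in normal coordinates, replace one normal coordinate by the integral of the volume density along it, and rescale. A field is \emph{horizontal} in $P$ if it is supported in $[-r,r]^2\times S^1$ and has no $\theta$-component.

\begin{lemma}\label{lem:horizontal}
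The energy of a horizontal field $Y$ can be made arbitrarily small by elements of $\Dv$ supported in $P$.
\end{lemma}

\begin{proof}
We measure lengths in the coordinates, which changes the energy by a bounded factor. Let $\chi\colon(-2,2)\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $[-1,1]$.

Given $\delta$, take $g_s$ from Lemma~\ref{lem:snake}. Let $\Psi_2$ fix $x$ and act on $(y,\theta)$ by $g_{\chi(x)}$, and put $\Lambda=\sup|d\Psi_2|$. Next take $g'_s$ from Lemma~\ref{lem:snake} with $\delta/\Lambda$ in place of $\delta$. Let $\Psi_1$ fix $y$ and act on $(x,\theta)$ by $g'_{\chi(y)}$. Both maps lie in $\Dv$ and are supported in $P$.

On the support of $Y$, the derivative $d\Psi_1$ fixes $\partial_y$ and sends $\partial_x$ to a vector of length at most $\delta/\Lambda$. The map $\Psi_1$ carries this support into the region $|x|<1$, $|y|\le r$, where $|d\Psi_2(\partial_y)|\le\delta$. Hence $|d(\Psi_2\Psi_1)(Y)|\le2\delta|Y|$.
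\end{proof}

\head{Proof of Theorem A.}

Choose disjoint straight tubes around the components of $L$. We give the same construction in each of them.

Let $\beta(x,y)$ be smooth, positive on $(-r,r)^2$ and zero elsewhere, with $\beta(0,0)=1$. Put $v=y\beta$ and
\begin{equation}\label{eq:X}
X=xv_y\,\partial_x-(v+xv_x)\,\partial_y+v_y\,\partial_\theta .
\end{equation}
This field is divergence-free. On the core it equals $\partial_\theta$, and its transverse linearization is $\dot x=x$, $\dot y=-y$. So the core is a hyperbolic closed line with multipliers $e^{\pm2\pi}$.

The surfaces $x=0$ and $y=0$ are invariant. On them we have $\dot y=-y\beta$ and $\dot x=x\beta$ respectively, so they contain no other closed line. The remaining closed lines therefore lie over the four open quadrants. There $\theta-\log|x|$ is a first integral, whose level surfaces are open discs disjoint from $L$. Finitely many such closed lines bound discs in these level surfaces, and nested discs can be pushed apart. Thus they form a trivial link split from $L$.

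It remains to relax $X$. Let $\chi(x,y)$ have compact support in $(-2,2)^2$ and equal $1$ near $[-r,r]^2$. The shear
$$S_\eps(x,y,\theta)=\Big(x,\;y,\;\theta-\tfrac12\chi(x,y)\log(x^2+\eps^2)\Big)$$
lies in $\Dv$, and
$$(S_\eps)_*X=xv_y\,\partial_x-(v+xv_x)\,\partial_y+\frac{\eps^2}{x^2+\eps^2}\,v_y\,\partial_\theta .$$
As $\eps\to0$, this converges in $L^2$ to a horizontal field. Lemma~\ref{lem:horizontal} and \eqref{eq:usc} show that $X$ is relaxable, by maps supported in the tubes.

For the last assertion, place representatives of the countably many link types in disjoint balls inside a compact part of $B$. Add the corresponding fields, multiplied by positive constants small enough that the sum converges in $C^\infty$. The first $n$ summands can be relaxed without moving the others, and the energy of the others tends to zero with $n$. \qed

\section{Theorem B}

\head{Proof plan for Theorem B.}

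We build an infinite chain of rings, with ring $j$ carrying flux $\Phi_j$. Any finite part of the chain comes apart. But a disc spanning the first ring must cross the others, and a crossing with ring $j$ does only a fraction $2^{1-j}$ of what is required. This gives a lower bound for the energy. Unravelling $n$ rings stretches the rest by a factor of about $2^n$, which gives an upper bound.

The two estimates meet at $\Phi_j=2^{-j}$. We choose fluxes just below this threshold, so that the field relaxes in a compressible fluid. Then we make the rings thin, so that it cannot relax in an incompressible one.

\head{Rings.}

Fix a smooth function $\zeta\ge0$ on the plane, supported in $|p|\le\frac12$, with integral $1$. Let $T\cong[-1,1]^2\times S^1$ be an unknotted tube that is \emph{untwisted}, meaning that the circles $p=\mathrm{const}$ have pairwise linking number zero. The \emph{ring} on $T$ of flux $\Phi$ and width $w\in(0,1]$ is the field with flux form
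$$\Phi\,w^{-2}\zeta(p/w)\,dp_1\wedge dp_2 .$$
Its nonconstant orbits are among these circles.

Fix a straight tube $P_0\subset B$ whose closure misses the origin, and let $\mathcal A$ be the annulus $r/2\le|(x,y)|\le r$. Fix a closed ball $B_0\subset B$ about the origin, disjoint from the closure of $P_0$, whose volume is less than that of $\mathcal A\times S^1\subset P_0$.

\begin{lemma}\label{lem:free}
Let $Z\subset B_0$ be empty or an embedded closed ball. Let $Y$ be a finite sum of rings on disjoint tubes in $B_0-Z$, whose cores bound disjoint embedded discs in $B-Z$. Then the energy of $Y$ can be made arbitrarily small by elements of $\Dv$ that are the identity on $Z$.
\end{lemma}

\begin{proof}
Regard the volume on one of the tubes as a probability distribution. Replace $p_2$ by its distribution function, then $p_1$ by its conditional distribution function given $p_2$, then the circle coordinate by its conditional distribution function given $p$. In the new coordinates the volume density is constant, and the lines are still the circles $p=\mathrm{const}$.

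So the tube has an embedding onto $\mathcal A\times(\text{an interval})\subset P_0$ that preserves the volume form and takes lines to horizontal circles. By the choice of $B_0$, the intervals for different tubes can be taken disjoint.

The old tubes and the new ones are untwisted, and in both cases the cores bound disjoint discs in $B-Z$. Hence the combined embedding is isotopic to the inclusion within $B-Z$. Apply Lemma~\ref{lem:moser}, taking for $W$ the union of $Z$ with slightly smaller tubes that contain the support of $Y$. The complement of $W$ is connected. We obtain an element of $\Dv$ that fixes $Z$ and makes $Y$ horizontal in $P_0$. Lemma~\ref{lem:horizontal} finishes the proof.
\end{proof}

\head{The hairpin.}

Let $H$ be a solid torus of revolution with square cross-section, and with radial, angular and vertical coordinates
$$(u,t,z)\in[-1,1]\times\R/\Z\times[-1,1].$$
We place $H$ well inside $B_0$, with the origin in its interior. Its \emph{longitudes} are the circles on which $u$ and $z$ are constant. For an arc $A\subset\R/\Z$, write $H[A]$ for the slab $t\in A$.

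We now describe the Bing double in $H$ with some attention to its proportions. For small $\eps>0$, put
$$G=[-3\eps,3\eps],\qquad J=[4\eps,20\eps],\qquad I=[-3\eps,20\eps],$$
$$A_+=[-6\eps,\tfrac12-7\eps],\qquad A_-=[\tfrac12-6\eps,1-7\eps].$$
The two arcs complementary to $A_+\cup A_-$ are the \emph{turning arcs}. They are disjoint from $I$.

Let $\sigma$ map $A_+$ increasingly and $A_-$ decreasingly onto $[\eps,1-\eps]$, smoothly, with
$$\tfrac12\le|\sigma'|\le2+O(\eps)\qquad\text{and}\qquad\sigma(I)\subset J.$$
To obtain such a map, use slope $-2$ on $A_-$. On $A_+$ use slope $2$ up to $-4\eps$, slow down to slope $\frac12$ on $I$, and make up the lost distance on the remainder.

Define an embedding $h\colon H\to\intr H$ by
\begin{equation}\label{eq:h}
h(u,t,z)=\Big(\pm\big(\tfrac12+(\tfrac12-\eps)u\big),\ \sigma(t),\ (1-\eps)z\Big)\qquad\text{for }t\in A_\pm .
\end{equation}
Over the turning arcs, $h$ still multiplies $z$ by $1-\eps$. In the $(u,t)$-annulus it joins the ends of the two strips by two smooth U-turns, one in $0<t\le\eps$ and the other in $-\eps\le t<0$.

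Thus $h(H)$ is a hairpin that runs almost once around $H$ and back, with a slit between its legs. Its core bounds a C-shaped disc in the plane $z=0$. Let
$$\Delta=\{u=0,\ |t|\le2\eps,\ |z|\le1-\eps/2\},\qquad U=\partial\Delta,$$
with the corners rounded. The curve $U$ misses $h(H)$, and clasps the two ends of the hairpin by passing through the slit. The pairs $(h,U)$ for different $\eps$ differ only in their proportions and parametrizations, and are isotopic in $H$.

\begin{lemma}\label{lem:hairpin}
The pair $(h,U)$ has these properties.
\begin{enumerate}
\item[(a)] $\Delta\subset H[G]$ and $h(H[I])\subset H[J]$.
\item[(b)] $K(h^n)\le C_\eps\lambda^n$ for all $n$, where $\lambda=4+O(\eps)$.
\item[(c)] There is a homomorphism from $\pi_1\big(H-(U\cup\intr h(H))\big)$ to the free group on $a,b$ that kills the longitudes of $\partial H$ and $h(\partial H)$. Up to conjugation and inversion, it sends the meridians of $U$, $h(\partial H)$ and $\partial H$ to $a$, $b$ and $aba^{-1}b^{-1}$ respectively.
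\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by construction.

For (b), use the metric $du^2+dt^2+dz^2$, which changes $K(h^n)$ by a factor independent of $n$. Over $A_\pm$ the derivative of $h$ is diagonal, with entries $\pm(\frac12-\eps)$, $\sigma'$ and $1-\eps$. There
$$\frac{|dh|^2}{\det dh}\le\frac{\max(|\sigma'|,1/|\sigma'|)}{(\frac12-\eps)(1-\eps)}\le4+O(\eps).$$
A point over a turning arc is sent into $H[G]\subset H[I]$, and by (a) its later images stay in $H[I]$. So each orbit of $h$ visits the turning arcs at most once. Since $|dh|^2/\det dh$ is submultiplicative under composition, (b) follows.

For (c), we find disjoint discs in $S^3=\R^3\cup\{\infty\}$ spanning $U$ and the core of $h(H)$. Consider the round can with wall $\{u=0,\ |z|\le1-\eps/2\}$ and with flat lids at heights $\pm(1-\eps/2)$. Removing the window $\Delta$ leaves a disc bounded by $U$ and disjoint from $h(H)$. For the core of $h(H)$, take the complement of the C-shaped disc in the sphere $\{z=0\}\cup\{\infty\}$. The first disc meets this sphere only in the slit, so the two discs are disjoint.

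Recording the signed crossings of a loop with the two discs, as $a^{\pm1}$ and $b^{\pm1}$, defines a homomorphism. The longitude $u=z=1$ and its image under $h$ miss both discs. A meridian of $U$ or of $h(\partial H)$ crosses its own disc once and misses the other. The meridian of $\partial H$ at $t=\frac12$ enters the can through the top, crosses the plane downward, leaves through the bottom, and crosses the plane upward. This gives the commutator.
\end{proof}

\head{The chain.}

Choose $\mu$ so large that the ball of radius $\mu^{-1/2}$ about the origin lies in $\intr H$, and put
$$\tau(y)=\frac{y}{\sqrt{1+\mu|y|^2}},\qquad\text{so that}\qquad\tau^n(y)=\frac{y}{\sqrt{1+n\mu|y|^2}} .$$
The map $\tau$ is a smooth embedding with $|d\tau|\le1$. The solid tori $\tau^n(H)$ are nested and shrink to the origin, but only at a polynomial rate.

Both $\tau|_H$ and $h$ preserve orientation, have cores that bound embedded discs in $\intr H$, and take longitudes to curves with linking number zero. So they are isotopic as embeddings of $H$ into $\intr H$. Choose $f\in\D$, isotopic to the identity with support in $\intr H$, such that
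$$f\circ\tau=h\quad\text{on }H.$$
Let $T'\subset H[G]-h(H)$ be a thin untwisted tube about $U$, and define
$$T_1=f^{-1}(T'),\qquad T_j=\tau^{j-1}(T_1)\quad(j\ge1).$$
Let $\Delta_0\subset B_0$ be a disc that meets $H$ exactly in the cross-section $t=\frac12$ and has its boundary outside $H$. Let $T_0\subset B_0-H$ be a thin untwisted tube about $\partial\Delta_0$.

We make these choices for one value of $\eps$, and keep the tubes $T_j$ fixed from now on. Since the pairs $(h,U)$ are all isotopic, every other small $\eps$ has its own map $f$ for which $f\tau=h$ and $T'=f(T_1)$ is again a tube about $U$ in $H[G]$.

Let $Y_j^w$ be the ring of flux $1$ and width $w$ on $T_j$, and write $Y_j=Y_j^1$. We parametrize the tubes so that $Y_{j+1}^w=\tau_*Y_j^w$ for $j\ge1$. On $\tau^n(H)$ we have
$$\tau^{-n}(y)=y\,(1-n\mu|y|^2)^{-1/2}\qquad\text{and}\qquad1-n\mu|y|^2\ge(1+n\mu)^{-1}.$$
So each derivative of $\tau^{-n}$ grows at most polynomially in $n$, and
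\begin{equation}\label{eq:poly}
\|Y_j^w\|_{C^k}\le C_k\,(j/w)^{C_k}\qquad(j\ge1).
\end{equation}
A \emph{chain field} is a sum
\begin{equation}\label{eq:chain}
X=Y_0+\sum_{j\ge1}\Phi_jY_j^{w_j},
\end{equation}
where $\Phi_j>0$ decays exponentially and $w_j^{1/j}\to1$. By \eqref{eq:poly} the sum converges in $C^\infty$. In particular, for $0<q<1$ we have the chain field
$$X_q=Y_0+\sum_{j\ge1}q^jY_j .$$

\head{Unravelling the chain.}

Define $F_n\in\D$ by $F_1=f$ and $F_{n+1}=(h^nfh^{-n})\circ F_n$, where $h^nfh^{-n}$ is extended by the identity outside $h^n(H)$. By induction,
\begin{equation}\label{eq:F}
F_n\tau^n=h^n\ \text{ on }H,\qquad F_n\tau^{j-1}=h^{j-1}f\ \text{ on }T_1\quad(1\le j\le n).
\end{equation}
For the second identity, note that the later factors are supported in $h^j(H)$, which misses $h^{j-1}(T')$. So $F_n$ fixes $T_0$ and takes $T_j$ to $T'_j=h^{j-1}(T')$ for $1\le j\le n$.

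The core of $T_j'$ bounds the disc $\Delta_j=h^{j-1}(\Delta)$. Consider also the balls $Z_m=h^m(H[I])$. Lemma~\ref{lem:hairpin}(a) gives
$$T'_j\cup\Delta_j\subset h^{j-1}(H[G]),\qquad Z_j\subset h^{j-1}(H[J]),\qquad Z_j\subset Z_{j-1}.$$
Since $G$ and $J$ are disjoint parts of $I$, and $\Delta_0$ misses $H[I]$, we conclude that
\begin{equation}\label{eq:Z}
\begin{gathered}
\text{the discs $\Delta_0,\Delta_1,\Delta_2,\dots$ are pairwise disjoint, and $Z_m$ contains}\\
\text{the tubes and discs of index $>m$ and misses those of index $\le m$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:trivial}
Every chain field satisfies (i) and (iii) of Theorem~\ref{thm:B}.
\end{proposition}

\begin{proof}
By \eqref{eq:Z}, the cores of $T_0,\dots,T_n$ bound the disjoint discs $F_n^{-1}(\Delta_j)$. The tubes are untwisted, so any finite set of lines in them bounds disjoint parallel discs. This proves (i). By Lemma~\ref{lem:free} the partial sums of \eqref{eq:chain} are relaxable, which proves (iii).
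\end{proof}

\begin{proposition}\label{prop:upper}
If $q<\frac12$, then $\Ec(X_q)=0$.
\end{proposition}

\begin{proof}
Choose $\eps$ so small that $\lambda q^2<1$. By \eqref{eq:F},
$$(F_n)_*X_q=Y_0+\sum_{j=1}^nq^j\,(h^{j-1})_*f_*Y_1\;+\;q^n\,(h^n)_*\sum_{i\ge1}q^iY_i .$$
The terms have disjoint supports. By \eqref{eq:K} and Lemma~\ref{lem:hairpin}(b), the $j$th term of the middle sum has energy at most $C(\lambda q^2)^j$. The last term has energy at most $C(\lambda q^2)^n$. Here $C$ is independent of $j$ and $n$.

Given $\eta>0$, choose $m$ with $\sum_{j>m}C(\lambda q^2)^j<\eta$. By \eqref{eq:Z} and Lemma~\ref{lem:free}, some $\varphi\in\Dv$ is the identity on $Z_m$ and reduces the total energy of the rings on $T_0,T'_1,\dots,T_m'$ to less than $\eta$. This map does not depend on $n$, and it does not move the rings on $T'_j$ for $j>m$. Hence for $n>m$,
$$E\big((\varphi F_n)_*X_q\big)\le2\eta+K(\varphi)\,C(\lambda q^2)^n .$$
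Let $n\to\infty$, and then $\eta\to0$.
\end{proof}

\head{Discs spanning the first ring.}

The next statement records what holds the infinite chain together.

\begin{proposition}\label{prop:disc}
For each $j\ge0$ let $\gamma_j$ be one of the circles $p=\mathrm{const}$ in the interior of $T_j$. Suppose a singular disc in $\R^3-\{0\}$ has boundary $\gamma_0$, and meets $\gamma_j$ transversally $i_j$ times for each $j\ge1$. Then
$$\sum_{j\ge1}2^{1-j}\,i_j\ \ge\ 1 .$$
\end{proposition}

\begin{proof}
An isotopy inside the tubes lets us assume that the $\gamma_j$ are the cores. For a permutation $\pi$ of a finite set, let $|\pi|$ be the number of points it moves. This number is unchanged by conjugation and inversion, and $|\pi\pi'|\le|\pi|+|\pi'|$. Put
$$M_n=H-\big(\gamma_1\cup\dots\cup\gamma_n\cup\intr\tau^n(H)\big).$$
We claim that $\pi_1(M_n)$ acts on a set of $2^{n+1}$ points in such a way that
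\begin{itemize}
\item the longitude of $\partial H$ acts trivially,
\item the meridian of $\partial H$ moves every point, and
\item the meridian of $\gamma_j$ moves exactly $2^{n+2-j}$ points, for $1\le j\le n$.
\end{itemize}
For $n=0$ we have $M_0=\partial H$, and we let the meridian exchange two points.

For $n\ge1$, the space $M_n$ is the union of $M_1$ and $\tau(M_{n-1})$ along the torus $\tau(\partial H)$, where we put the base point. By induction, $\pi_1(\tau(M_{n-1}))$ acts on a set $\Omega'$ of $2^n$ points. Let $\pi$ be the permutation given by the meridian of that torus. Extend the action trivially to a second copy $\Omega''$ of $\Omega'$, and let $\alpha$ be the involution exchanging the two copies.

The map $f$ identifies $M_1$ with the space in Lemma~\ref{lem:hairpin}(c). Conjugate the homomorphism of that lemma so that the meridian of the inner torus goes to $b^{\pm1}$. Then substitute $a\mapsto\alpha$ and $b\mapsto\pi^{\pm1}$, with the same sign. The two actions agree on the common torus, so by van Kampen's theorem they combine to an action of $\pi_1(M_n)$ on $\Omega'\sqcup\Omega''$.

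The meridian of $\gamma_1$ acts as a conjugate of $\alpha$, and moves $2^{n+1}$ points. The counts for $j\ge2$ come from the induction. Finally, $\pi^{\pm1}$ moves exactly the points of $\Omega'$, and $\alpha\pi^{\pm1}\alpha^{-1}$ moves exactly those of $\Omega''$. So the commutator of $\alpha$ and $\pi^{\pm1}$ moves every point. This proves the claim.

Since the longitude of $\partial H$ acts trivially, the action extends over the exterior of $H$. There $\gamma_0$ is homotopic to the meridian of $\partial H$, up to orientation.

Our disc is compact and misses the origin, so it misses $\tau^n(H)$ for some $n$. It then expresses $\gamma_0$ as a product of conjugates of meridians and their inverses, with $i_j$ factors belonging to $\gamma_j$. Counting moved points gives $2^{n+1}\le\sum_{j=1}^ni_j\,2^{n+2-j}$.
\end{proof}

\head{The Gauss map and the lower bound.}

For disjoint closed curves $\gamma,\gamma'$, consider the Gauss linking integral with absolute values,
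$$N(\gamma,\gamma')=\frac1{4\pi}\iint\frac{|\dot\gamma\times\dot\gamma'\cdot(\gamma-\gamma')|}{|\gamma-\gamma'|^3}\,ds\,dt .$$
By the area formula, this is the average number of preimages of a point $e\in S^2$ under the Gauss map $(\gamma'-\gamma)/|\gamma'-\gamma|$. In other words, it is the average number of times that $\gamma'$ meets the half-cylinder $\gamma+\R_{+}e$. Its counterpart for fields is the crossing integral of \cite{FH},
$$\Cr(V,W)=\frac1{4\pi}\iint\frac{|V(x)\times W(y)\cdot(x-y)|}{|x-y|^3}\,dx\,dy .$$

Suppose the supports of $V$ and $W$ have the volumes of balls of radii $R$ and $R'$. Over a set with the volume of a ball of radius $R$, the integral of $1/(4\pi|x-y|^2)$ in either variable is at most $R$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:schur}
\Cr(V,W)\le\sqrt{RR'}\,\sqrt{E(V)E(W)} .
\end{equation}
This is the estimate used for helicity in \cite{CDG}.

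\begin{proposition}\label{prop:lower}
Let $X$ be the chain field \eqref{eq:chain}, and let $R_j$ be the radius of a ball with the same volume as the support of its $j$th ring. For every diffeomorphism $\varphi$ of $\R^3$ that preserves the volume form,
$$E(\varphi_*X)\ \ge\ \bigg(R_0\sum_{j\ge1}\frac{R_j}{(2^j\Phi_j)^2}\bigg)^{-1/2}.$$
\end{proposition}

\begin{proof}
For now let $\varphi$ be any orientation-preserving diffeomorphism of $\R^3$. Choose a line $\gamma_j$ in each ring. For almost every $e\in S^2$, the half-cylinder $\varphi\gamma_0+\R_+e$ misses $\varphi(0)$ and is transverse to all the curves $\varphi\gamma_j$ with $j\ge1$. Cut it off far away and cap it there, outside the compact set $\varphi(H)$. The preimage under $\varphi$ is a disc as in Proposition~\ref{prop:disc}. Averaging over $e$ gives
$$\sum_{j\ge1}2^{1-j}N(\varphi\gamma_0,\varphi\gamma_j)\ge1 .$$
Let $V_0,V_1,\dots$ be the images under $\varphi_*$ of the terms of \eqref{eq:chain}. Now average over the choice of each line, using the normalized flux measure on its ring. The result is
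\begin{equation}\label{eq:cross}
\sum_{j\ge1}\frac{2\,\Cr(V_0,V_j)}{2^j\Phi_j}\ \ge\ 1 .
\end{equation}

If $\varphi$ preserves volume, then the radii $R_j$ are unchanged. By \eqref{eq:schur} and Cauchy--Schwarz,
$$1\le2\sqrt{R_0E(V_0)}\;\bigg(\sum_{j\ge1}\frac{R_j}{(2^j\Phi_j)^2}\bigg)^{1/2}\bigg(\sum_{j\ge1}E(V_j)\bigg)^{1/2}.$$
Finally, $2\big(E(V_0)\sum_{j\ge1}E(V_j)\big)^{1/2}\le\sum_{j\ge0}E(V_j)=E(\varphi_*X)$.
\end{proof}

The threshold in Proposition~\ref{prop:upper} is exact. If $\frac12\le q<1$ and $\psi\in\D$, then \eqref{eq:cross} and \eqref{eq:schur} give
$$1\le\Cr(\psi_*X_q,\psi_*X_q)\le E(\psi_*X_q).$$
So $\Ec(X_q)$ jumps from $0$ to at least $1$ at $q=\frac12$.

\head{Proof of Theorem B.}

\emph{Choosing the fluxes.} Let $q_k$ increase strictly to $\frac12$. By Proposition~\ref{prop:upper}, there are $\psi_k\in\D$ with $E\big((\psi_k)_*X_{q_k}\big)<1/k$. By \eqref{eq:K} and \eqref{eq:poly}, there are integers $0=n_0<n_1<n_2<\cdots$ with
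$$\sum_{j>n_k}4^{-j}E\big((\psi_k)_*Y_j\big)<1/k .$$
Put $\Phi_j=q_k^{\,j}$ for $n_{k-1}<j\le n_k$, and let
$$\widehat X=Y_0+\sum_{j\ge1}\Phi_jY_j .$$
For each $k$ we have $\Phi_j\le q_k^{\,j}$ when $j\le n_k$, and $\Phi_j\le2^{-j}$ always. The rings have disjoint supports, so $E\big((\psi_k)_*\widehat X\big)<2/k$. Hence $\Ec(\widehat X)=0$. The numbers $\delta_j=2^j\Phi_j$ satisfy $\delta_j\le1$ and $\delta_j^{1/j}\to1$.

\emph{Choosing the widths.} Put $w_j=(\delta_j/j)^3$. Then $w_j^{1/j}\to1$, so
$$X=Y_0+\sum_{j\ge1}\Phi_jY_j^{w_j}$$
is a chain field. In particular it is smooth, and Proposition~\ref{prop:trivial} gives (i) and (iii).

Since $\tau$ does not increase volume, the support of $Y_j^{w_j}$ has volume at most $Cw_j^2$. Therefore $R_j\le C'w_j^{2/3}=C'\delta_j^2/j^2$, and $\sum_jR_j/\delta_j^2<\infty$. Proposition~\ref{prop:lower} gives (ii).

For (iv), take a radial diffeomorphism of the unit disc that equals $p\mapsto p/w_j$ on $|p|\le w_j/2$ and is the identity near the boundary. Applied in each cross-section of $T_j$, it gives an element of $\D$, supported in $T_j$, that carries $Y_j^{w_j}$ to $Y_j$. Doing this for $j\le n$ carries $X$ to
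$$Y_0+\sum_{j\le n}\Phi_jY_j+\sum_{j>n}\Phi_jY_j^{w_j}.$$
These fields converge to $\widehat X$ in $C^\infty$ as $n\to\infty$. The compressible form of \eqref{eq:usc} gives $\Ec(X)\le\Ec(\widehat X)=0$. \qed

\section{Theorem C}

\head{Proof plan for Theorem C.}

Small energy makes two typical closed lines have few crossings, so typical collections of closed lines split into their components. We then compare each line with a nearby one to see that it is unknotted.

\head{Proof of Theorem C.}

Let $\mathcal P$ be the Borel set of points on closed lines. For $x\in\mathcal P$, write $\gamma_x$ for the line through $x$ and $\ell(x)$ for its least period. Let $\nu$ be the measure $dx/\ell(x)$ on $\mathcal P$, which has the same null sets as volume.

Take $\psi\in\D$. In the crossing integral for $\psi_*X$, change variables by $\psi$, restrict to $\mathcal P\times\mathcal P$, and average over one period of the flow in each variable. Together with \eqref{eq:schur}, this gives
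$$\iint_{\mathcal P\times\mathcal P}N(\psi\gamma_x,\psi\gamma_y)\,d\nu(x)\,d\nu(y)\le\Cr(\psi_*X,\psi_*X)\le E(\psi_*X).$$
Since $\Ec(X)=0$, there is a sequence $\psi_i\in\D$ with $N(\psi_i\gamma_x,\psi_i\gamma_y)\to0$ for almost every pair $(x,y)$.

For almost every $k$-tuple the $k$ lines are distinct, and for large $i$ the sum of $N$ over all ordered pairs of their images is less than $1$. In some direction the images then have pairwise disjoint projections. Sliding them to different heights shows that the link is the split union of its components.

It remains to show that almost every closed line is unknotted. By Lusin's theorem, $\mathcal P$ is, up to a null set, a countable union of compact sets on which $\ell$ is continuous. Lines through nearby points of such a set are $C^1$-close. So we can subdivide further into countably many pieces, in each of which all lines are sections of a single tubular neighborhood, and hence have the same knot type.

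A piece of positive volume contains points $x,y$ for which $\gamma_x\cup\gamma_y$ is a split link. Both curves are sections of the tube. So $\gamma_y$ is homotopic in the complement of $\gamma_x$ to a longitude of $\gamma_x$ times a power of the meridian. Since the link is split, this element of the knot group is trivial. By the loop theorem, the peripheral subgroup of a nontrivial knot injects into the knot group. Hence $\gamma_x$ is unknotted, and so are all lines of the piece. \qed

\section*{Epilogue}

\head{Where do the two examples come from?}

Up to a constant, the flux form of the field \eqref{eq:X} is
$$d(xv)\wedge d\big(\theta-\log|x|\big).$$
Without the logarithm this is a horizontal field, with a circle of saddle zeros along the core. The logarithm is a shear that becomes infinite on the surface $x=0$. It leaves the flux form smooth, and turns the circle of zeros into a hyperbolic closed line. Finite shears undo it to any accuracy in $L^2$, because the difference is confined to a set of small volume.

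The chain comes from comparing three rates. Its geometry degenerates polynomially, so exponentially small fluxes give a smooth field. The cost of unravelling doubles at each ring, so fluxes of size $2^{-j}$ are still strong enough to hold it together. Between these two rates there is room for widths that decay faster than polynomially but slower than exponentially. Such widths do not affect smoothness or flux, and a compressible fluid can undo them. An incompressible fluid cannot, and a ring of small volume is expensive to stretch.

\head{What is left?}

The fields in Theorems~\ref{thm:A} and~\ref{thm:B} are both far from chaotic. We do not know whether a smooth field with positive topological entropy can be relaxable. Nor do we know whether a real analytic field can behave like the field of Theorem~\ref{thm:B}.

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \emph{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. \textbf{5} (1986), 327--345.

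\bibitem{AK} V. I. Arnold and B. A. Khesin, \emph{Topological Methods in Hydrodynamics}, Appl. Math. Sci. 125, Springer, 1998.

\bibitem{Bing} R. H. Bing, \emph{A homeomorphism between the 3-sphere and the sum of two solid horned spheres}, Ann. of Math. \textbf{56} (1952), 354--362.

\bibitem{CDG} J. Cantarella, D. DeTurck and H. Gluck, \emph{Upper bounds for the writhing of knots and the helicity of vector fields}, AMS/IP Stud. Adv. Math. \textbf{24} (2001), 1--21.

\bibitem{DGK} D. DeTurck, H. Gluck, R. Komendarczyk, P. Melvin, H. Nuchi, C. Shonkwiler and D. S. Vela-Vick, \emph{Generalized Gauss maps and integrals for three-component links: toward higher helicities for magnetic fields and fluid flows, Part 2}, arXiv:1207.1793.

\bibitem{EPT} A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, \emph{Helicity is the only integral invariant of volume-preserving transformations}, Proc. Natl. Acad. Sci. USA \textbf{113} (2016), 2035--2040.

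\bibitem{Freedman} M. H. Freedman, \emph{A note on topology and magnetic energy in incompressible perfectly conducting fluids}, J. Fluid Mech. \textbf{194} (1988), 549--551.

\bibitem{FH} M. H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. \textbf{134} (1991), 189--229.

\bibitem{FK} M. Freedman and V. Krushkal, \emph{Geometric complexity of embeddings in $\R^d$}, Geom. Funct. Anal. \textbf{24} (2014), 1406--1430.

\bibitem{Kauffman} L. H. Kauffman, \emph{Tangle complexity and the topology of the Chinese rings}, IMA Vol. Math. Appl. \textbf{82}, Springer, 1996, 1--10.

\bibitem{KMS} B. Khesin, G. Misio{\l}ek and A. Shnirelman, \emph{Geometric hydrodynamics in open problems}, arXiv:2205.01143.

\bibitem{Komendarczyk} R. Komendarczyk, \emph{The third order helicity of magnetic fields via link maps}, Comm. Math. Phys. \textbf{292} (2009), 431--456.

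\bibitem{Kudryavtseva} E. A. Kudryavtseva, \emph{Helicity is the only invariant of incompressible flows whose derivative is continuous in the $C^1$ topology}, Math. Notes \textbf{99} (2016), 611--615.

\bibitem{LS} P. Laurence and E. Stredulinsky, \emph{Asymptotic Massey products, induced currents and Borromean torus links}, J. Math. Phys. \textbf{41} (2000), 3170--3191.

\bibitem{Melikhov} S. A. Melikhov, \emph{Satellites and invariants of links}, arXiv:2609.33309.

\bibitem{Milnor} J. Milnor, \emph{Link groups}, Ann. of Math. \textbf{59} (1954), 177--195.

\bibitem{Moffatt} H. K. Moffatt, \emph{Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1}, J. Fluid Mech. \textbf{159} (1985), 359--378.

\bibitem{Mohammadi} K. Mohammadi, \emph{On nontrivially knotted closed trajectories and positive lower bound for the energy}, arXiv:1811.07947.

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

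\bibitem{PS} J. H. Przytycki and A. S. Sikora, \emph{Topological insights from the Chinese rings}, Proc. Amer. Math. Soc. \textbf{130} (2002), 893--902.

\end{thebibliography}

\end{document}
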